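# Incentive-Compatible Forecasting Competitions with Arbitrarily Correlated Events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing forecasting competitions that are exactly truthful and reliably select a good forecaster require forecasters to believe that the events are independent. We remove this requirement. In our mechanism, each of $n$ forecasters reports a joint distribution over $m$ events, and truthful reporting is a strictly dominant strategy for every belief. For all reports and every outcome, with probability at least $1-\delta$ the prize goes to a forecaster whose total logarithmic score is within $O(\delta^{-1}\log(n/\delta))$ of the best. This gap does not depend on $m$, and its dependence on $n$ is optimal. Consequently, for fixed confidence and forecasts bounded away from 0 and 1, $O(\varepsilon^{-2}\log n)$ events suffice to select an $\varepsilon$-optimal forecaster under any dependence among the events. We also show that the main features of the model are forced. No such guarantee is possible if accuracy is measured on marginal forecasts, or if truthfulness must survive arbitrary correlation between rivals' reports and the outcome. Our mechanism withholds the prize with small probability. If the prize must always be awarded, the smallest achievable failure probability is $2^{-n}$ up to factors polynomial in $n$.

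## 1. Introduction

Proper scoring rules (Brier 1950, Good 1952) make honesty optimal for a forecaster who is paid her score. A forecaster who competes for a single prize faces a different problem. She cares about finishing first, and she typically gains by exaggerating (Lichtendahl and Winkler 2007).

Witkowski et al. (2021) showed that randomization can restore honesty. Their Event Lotteries Forecasting mechanism (ELF) is truthful for all beliefs, but it selects the best of $n$ forecasters with probability at most $2/n$. Their second mechanism, I-ELF, selects the best forecaster with probability tending to 1 as the number of events grows. It is truthful only under *belief independence*, which says that nothing learned about one event bears on another. This assumption excludes most subjects of actual competitions, such as elections, playoff brackets, epidemics, and prices. It even fails for independent coin flips once a forecaster is unsure of the coin's bias.

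Later work has kept the assumption or relaxed truthfulness. Frongillo et al. (2021) showed that I-ELF needs $\Theta(n\log n)$ events, and that multiplicative weights is approximately truthful and needs $O(\varepsilon^{-2}\log n)$ independent events. Komiyama et al. (2025) obtained exact truthfulness in an online setting, again under belief independence. Frongillo et al. (2023) studied correlated events. If each event depends strongly on at most $b$ others, and all remaining events together move its probability by less than $\varepsilon/20$, they obtain approximate truthfulness and an $\varepsilon$-optimal winner from $O(b^2\varepsilon^{-2}\log n)$ events. To our knowledge, no earlier mechanism is exactly truthful for correlated beliefs and has vanishing error probability.

In this paper, we give such a mechanism with no restriction on the correlation. Forecasters report joint distributions and are judged by the logarithmic score. The Handicapped Likelihood Lottery (HLL) is truthful in dominant strategies. With probability $1-\delta$, its winner's score, *summed over all events*, is within $17\delta^{-1}\ln(2n/\delta)$ of the best (Theorem 4). Every truthful mechanism must allow a gap of $\ln((1-\delta)n)$ (Theorem 5). The cost of exact truthfulness therefore stays fixed as events are added, while sampling error grows with their square root.

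Our model departs from that of Witkowski et al. in three ways, and we prove that each departure is necessary. First, accuracy is measured on joint forecasts, because accuracy of marginals is incompatible with truthfulness (Theorem 1). Second, beliefs are immutable, as in Frongillo et al. (2021, 2023). Under the robust notion of Witkowski et al., the success probability cannot exceed $1/n$ (Theorem 2). Third, the prize may be withheld with small probability. It can always be awarded, with a gap still independent of the number of events, as long as $\delta\ge 8n^22^{-n}$. This is impossible when $\delta<4\cdot2^{-n}/(n+2)$ (Theorem 6).

The closest technique comes from fair division. Freeman et al. (2024) showed that wagering mechanisms are equivalent to mechanisms that allocate divisible goods without money, with outcomes playing the role of goods. Under this equivalence, the Partial Allocation mechanism of Cole et al. (2013) is a truthful competition whose winner is within $\ln n$ of the best logarithmic score. However, it can leave the prize unawarded with probability close to $1-1/e$, however many events there are. We borrow its idea of charging a forecaster by scaling down her allocation. The new ingredients make the discarded fraction arbitrarily small: a slowly varying lottery, and a system of handicaps that is stable when one forecaster is removed.

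Joint forecasts and likelihood comparisons also appear in the literature on testing experts (Al-Najjar and Weinstein 2008, Feinberg and Stewart 2008). That work asks whether an uninformed expert can pass a test. We ask that every forecaster prefer to report her own belief.

## 2. Model

There are $n\ge2$ forecasters, indexed by $[n]=\{1,\dots,n\}$, and $m\ge1$ binary events with outcome $X=(X_1,\dots,X_m)\in\mathcal X=\{0,1\}^m$. Forecaster $i$ has a belief $p_i$, which may be any probability distribution on $\mathcal X$. She reports a distribution $q_i$ on $\mathcal X$. Equivalently, she reports the conditional forecasts
$$y_{i,k}=q_i(X_k=1\mid X_1,\dots,X_{k-1})$$
for all histories. By the chain rule, $\ln q_i(x)$ is the sum of the logarithmic scores of these forecasts along the outcome $x$. We write $q=(q_1,\dots,q_n)$ and $q(x)=(q_1(x),\dots,q_n(x))$.

**Definition 1.** A *mechanism* is a family of Borel functions $f_i(q,x)\ge0$ with $\sum_i f_i(q,x)\le1$, where $f_i(q,x)$ is the probability that $i$ wins. It is *exhaustive* if the sum always equals 1.

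Each forecaster maximizes her subjective probability of winning.

**Definition 2.** A mechanism is *incentive compatible* if, for all $i$, $p_i$, $q_i$, and $q_{-i}$,
$$\sum_x p_i(x)f_i(p_i,q_{-i},x)\ \ge\ \sum_x p_i(x)f_i(q_i,q_{-i},x).$$
It is *strictly* incentive compatible if the inequality is strict whenever $q_i\ne p_i$.

This definition allows any dependence among the events. It also covers uncertainty about rivals' reports, provided that the forecaster regards them as independent of the outcome. It is thus incomparable with incentive compatibility under belief independence, which rules out dependence among events but lets a rival's report on an event be correlated with that event.

**Definition 3.** Forecaster $i$ is *$L$-close* at $(q,x)$ if $q_i(x)\ge e^{-L}\max_j q_j(x)$. A mechanism is *$(L,\delta)$-accurate* if, at every $(q,x)$, it selects an $L$-close forecaster with probability at least $1-\delta$.

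Withholding the prize counts as a failure. The guarantee holds outcome by outcome, so it assumes nothing about the process generating the events. Section 5.2 translates it into accuracy with respect to that process.

Strictness can always be added cheaply. The rule $R(q_i,x)=1-\frac12\sum_{z\in\mathcal X}(q_i(z)-\mathbb 1[z=x])^2$ is strictly proper and takes values in $[0,1]$. ELF with this rule selects $i$ with probability
$$\frac1n+\frac1n\Big(R(q_i,x)-\frac1{n-1}\sum_{j\ne i}R(q_j,x)\Big),$$
so it is exhaustive and strictly incentive compatible. Running it with probability $\beta$ gives the following.

**Lemma 1.** For every $\beta\in(0,1)$, an incentive-compatible $(L,\delta)$-accurate mechanism can be made strictly incentive compatible and $(L,\delta+\beta)$-accurate. Exhaustiveness is preserved.

## 3. Forecasting Competitions Using Marginal Forecasts or Robust Incentives

### 3.1. Marginal Forecasts

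Given a strictly proper scoring rule $R$ for a binary event and a true distribution $\theta$, earlier work measures a report by its *marginal accuracy*
$$\frac1m\sum_{k=1}^m \mathbf E_{X\sim\theta}\,R\big(q_i(X_k=1),X_k\big).$$
A forecaster who is unsure which of two regimes holds has marginals that fit neither. This is the random-bias example of Frongillo et al. (2023). It yields an impossibility even when the true events are independent and the mechanism sees joint reports.

**Theorem 1.** Let $n=2$ and let $R$ be strictly proper. There is $\Delta>0$ with the following property. For every $m$ and every incentive-compatible mechanism, there are reports and a product distribution $\theta$ under which one forecaster's marginal accuracy exceeds the other's by at least $\Delta$, yet she wins with probability at most $2/3$.

A mechanism that collects only marginals is a special case. In particular, no mechanism in the model of Witkowski et al. combines the incentive guarantee of ELF with the limit accuracy of I-ELF.

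### 3.2. Robust Incentives

Following Witkowski et al., call a mechanism *robustly incentive compatible* if reporting $p_i$ is optimal under every joint distribution of the outcome and the rivals' reports in which the outcome has distribution $p_i$.

**Theorem 2.** If a robustly incentive-compatible mechanism is $(L,\delta)$-accurate for some finite $L$, then $1-\delta\le1/n$.

A uniform lottery attains this bound. The reason for the theorem is that robustness makes the gain from changing one's report independent of the other reports. A forecaster then cannot gain a fixed amount each time she overtakes the field, because there are arbitrarily many levels at which this can happen.

## 4. Incentive-Compatible Forecasting Competitions with Correlated Events

Think of each outcome $x$ as a divisible good, of which forecaster $i$ receives the fraction $f_i(q,x)$. Her value for the whole good is $p_i(x)$. If money were available, we could auction each good separately. We will instead collect payments in winning probability.

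### 4.1. Shares and Charges

Fix $\eta\in(0,1/4]$. For a nonempty set $S\subseteq[n]$ and nonnegative bids $b=(b_j)_{j\in S}$, the *share* of $i\in S$ is
$$\sigma_i^S(b)=\frac{b_i^\eta}{\sum_{j\in S}b_j^\eta},$$
with $\sigma_i^S(b)=1/|S|$ if all bids are zero. We omit the superscript when $S=[n]$. With bids $q(x)$, this is multiplicative weights applied to logarithmic scores.

For a function $s$ of one forecaster's bid, define the *charge*
$$c[s](b)=b\,s(b)-\int_0^b s(t)\,dt.$$
This is the payment formula of Myerson (1981).

**Lemma 2.** (a) If $s:[0,\infty)\to[0,1]$ is nondecreasing, then $b\,s(b')-c[s](b')\le b\,s(b)-c[s](b)$ for all $b,b'\ge0$.

(b) If $s$ is the share $\sigma_i^S$ as a function of $b_i$, with the other bids fixed, then $s$ is nondecreasing and $0\le c[s](b)\le\eta\,b\,s(b)$.

Lemma 2 already gives a useful mechanism. Let $i$ bid $q_i(x)$ on each outcome, and let $C_i$ be the sum of her charges over all outcomes. Then $0\le C_i\le\eta$. For $\beta\in(0,1/2]$, set $\eta=\beta/n$ and
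$$f_i(q,x)=(1-\beta)\big(\sigma_i(q(x))-C_i\big)+\beta/n. \tag{1}$$
This *flat-reserve mechanism* is feasible, and it is incentive compatible by Lemma 2(a). Since $f_i\ge(1-\beta)\sigma_i$, it is $(L,\beta+ne^{-\eta L})$-accurate. The resulting gap $L$ is independent of $m$. However, it is of order $n\log n$, because each forecaster's reserve $\beta/n$ must cover her whole charge.

### 4.2. Mechanism

To do better, we charge a forecaster by scaling down her own shares. She then values each outcome relative to the total value of her shares, so her bids must be normalized by that total. The normalizations depend on one another.

For a nonempty $S\subseteq[n]$, the *handicaps* $u^S=(u_j)_{j\in S}$ are the positive solution of
$$u_j=\sum_x q_j(x)\,\sigma_j^S\Big(\big(q_l(x)/u_l\big)_{l\in S}\Big),\qquad j\in S. \tag{2}$$

**Lemma 3.** (a) System (2) has a unique positive solution, and $1/n\le u_j^S\le1$ for all $j\in S$.

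(b) For all $i\ne j$, we have $\big|\ln u_j^{[n]\setminus\{i\}}-\ln u_j^{[n]}\big|\le2\ln3$.

Part (b) is the key fact. A handicap ranges over a factor of $n$, but removing one forecaster changes every other handicap by only a constant factor. We can therefore set each forecaster's prices without looking at her report and still approximate a single common lottery.

The *Handicapped Likelihood Lottery* (HLL) computes the winning probability of each forecaster $i$ as follows.

1. Compute the handicaps $w=u^{[n]\setminus\{i\}}$ of the other forecasters. Let $s_{i,x}(b)$ be the share of a bid $b$ against the bids $(q_j(x)/w_j)_{j\ne i}$.
2. Let $v_i$ be the positive solution of $v_i=\sum_x q_i(x)\,s_{i,x}(q_i(x)/v_i)$.
3. Let $C_i=\sum_x c[s_{i,x}](q_i(x)/v_i)$, and set
$$f_i(q,x)=e^{-3\eta-C_i}\;s_{i,x}\big(q_i(x)/v_i\big).$$

### 4.3. Incentive Analysis

Write $\sigma_i^*(x)=\sigma_i\big((q_j(x)/u_j^{[n]})_{j\in[n]}\big)$ for the common lottery. These numbers sum to 1 over $i$.

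**Theorem 3.** HLL is well defined and incentive compatible. For all $q$, $x$, and $i$,
$$e^{-7\eta}\,\sigma_i^*(x)\ \le\ f_i(q,x)\ \le\ \sigma_i^*(x).$$

The upper bound shows that HLL is feasible. The lower bound shows that it withholds the prize with probability at most $7\eta$, whatever the number of forecasters.

## 5. Incentive-Compatible and Accurate Forecasting Competitions

### 5.1. Accuracy of HLL

Handicaps shift logarithmic scores by at most $\ln n$, so the common lottery concentrates on the top scorers. This gives our main result.

**Theorem 4.** For all $n\ge2$, $m\ge1$, and $\delta\in(0,1)$, there is a strictly incentive-compatible mechanism that is $(L,\delta)$-accurate with
$$L=\frac{17}{\delta}\ln\frac{2n}{\delta}.$$

For every fixed $\delta$, this is optimal up to a constant factor.

**Theorem 5.** If an incentive-compatible mechanism is $(L,\delta)$-accurate with $\delta<1$, then $L\ge\ln((1-\delta)n)$.

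### 5.2. Accuracy in the Limit

Let $X$ be drawn from an arbitrary distribution $\theta$, and let $\theta_k=\theta(X_k=1\mid X_1,\dots,X_{k-1})$. We measure the error of forecaster $i$ along the realized history by
$$K_i=\frac1m\sum_{k=1}^m\mathrm{KL}(\theta_k\,\|\,y_{i,k}),$$
where $\mathrm{KL}$ is the Kullback–Leibler divergence between Bernoulli distributions. When $\theta$ and the reports are product distributions, differences in $K_i$ are exactly differences in marginal accuracy for the logarithmic rule.

**Corollary 1.** Consider any $(L,\delta)$-accurate mechanism and any $\theta$.

(a) Suppose that all conditional forecasts satisfy $|\ln(y_{i,k}/(1-y_{i,k}))|\le B$. With probability at least $1-2\delta$, there is a winner $w$ and
$$K_w\le\min_jK_j+\frac Lm+B\sqrt{\frac{2\ln(2n/\delta)}m}.$$

(b) Suppose that some forecaster reports $\theta$. With probability at least $1-2\delta$, there is a winner $w$ and
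$$\sum_{k=1}^m(y_{w,k}-\theta_k)^2\le L+2\ln(n/\delta).$$

With the mechanism of Theorem 4, part (a) gives an $\varepsilon$-optimal winner from
$$m=O\Big(\Big(\frac{B^2}{\varepsilon^2}+\frac1{\delta\varepsilon}\Big)\log\frac n\delta\Big)$$
events. The first term is what the same argument gives for selecting the top scorer among honest forecasters. Taking $\delta=m^{-1/2}$ sends both the excess error and the failure probability to zero. Part (b) needs no bound on the forecasts. It says that if one contestant knows the process, then the winner's *total* squared error is bounded independently of $m$.

These statements do not conflict with the impossibility results for perfectly correlated events in Witkowski et al. (2021) and Frongillo et al. (2023), which concern marginals. If all events are copies of the first, then forecasters who know this differ on only one conditional forecast. Nor do they conflict with the impossibility of rank accuracy for unbounded rules in Witkowski et al., since we do not insist on ordering near ties correctly.

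### 5.3. Always Awarding the Prize

An organizer may be obliged to name a winner. The unawarded probability cannot simply be shared out, because forecasters would then try to enlarge it. The next theorem determines, up to polynomial factors, how small the failure probability of an exhaustive mechanism can be.

**Theorem 6.** Let $\delta\in(0,1)$.

(a) If $\delta\ge2/n$, there is an exhaustive, strictly incentive-compatible, $(L,\delta)$-accurate mechanism with $L=O(\delta^{-1}\log(n/\delta))$.

(b) If $8n^22^{-n}\le\delta<2/n$, there is such a mechanism with $L=O(\delta^{-5}\log(1/\delta))$.

(c) If $\delta<4\cdot2^{-n}/(n+2)$, no exhaustive incentive-compatible mechanism is $(L,\delta)$-accurate for any finite $L$.

Part (a) uses the device of Green and Laffont (1979): one randomly chosen participant is excluded and receives the remainder. Part (b) applies the rank weights of the budget-balanced auctions of Long et al. (2017) to randomly perturbed scores. Part (c) uses an alternating sum over report profiles, in the spirit of Walker (1980), combined with an integration that removes any dependence on $L$.

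## 6. Discussion

### 6.1. Quadratic Scores

For independent events and forecasts, the usual error measure is $Q_i=\frac1m\sum_k(y_{i,k}-\theta_k)^2$. A small amount of signal added to noise makes the logarithmic score nearly quadratic. This lets us recover the usual guarantee while keeping truthfulness for all beliefs.

**Proposition 1.** For all $\varepsilon\in(0,1]$ and $\delta\in(0,1/2)$, there is a strictly incentive-compatible mechanism with the following property. If $\theta$ and the reports are product distributions, then $m=O\big((\varepsilon^{-3}+\delta^{-1}\varepsilon^{-2})\log(n/\delta)\big)$ events suffice for it to select, with probability at least $1-2\delta$, a winner $w$ with $Q_w\le\min_jQ_j+\varepsilon$.

By Theorem 1, the restriction on reports cannot be dropped if $Q_i$ is computed from marginals.

### 6.2. Categorical Outcomes

Theorems 2–6 do not use the product structure of $\mathcal X$. They hold for any finite outcome set with at least two elements, such as the possible completions of a playoff bracket.

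### 6.3. Practical Implementation

The fixed points in HLL are limits of contractions, so iteration finds them at a geometric rate. Each iteration, however, sums over all outcomes. This is impractical for large $m$.

The flat-reserve mechanism (1) avoids such sums. Suppose that each forecaster submits a model that can draw outcomes and evaluate their probabilities. Her charge $C_i$ is the expectation, over an outcome $X'$ drawn from $q_i$, of her charge on $X'$ divided by $q_i(X')$. By Lemma 2(b), this ratio always lies in $[0,\eta]$. Substituting a single draw for $C_i$ in (1) therefore gives valid probabilities with the correct expectations. Incentive compatibility remains exact. The mechanism needs $n$ simulated outcomes, $O(n^2)$ probability evaluations, and $n$ one-dimensional integrals.

## 7. Conclusion

A forecasting competition does not need independent events to be both exactly truthful and accurate. With joint forecasts and the logarithmic score, the organizer gives up only $\Theta(\log n)$ in total score at any fixed confidence, however many events there are and however they are related.

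Three questions remain open. We do not know the optimal dependence of the gap on $\delta$. We do not know whether the logarithmic dependence on $n$ can be attained exactly, in polynomial time, from sampling access to the reports. Finally, we do not know whether similar guarantees hold when correlated conditional forecasts are judged by a rule other than the logarithmic one.

## Appendix A. Proof of Theorem 1

Write $R(y,t)=tR(y,1)+(1-t)R(y,0)$, and let $\theta^t$ be the distribution under which the events are independent with probability $t$. Strict properness implies that $R(y,\cdot)$ is finite for $y\in(0,1)$ and that $G(y)=R(y,y)$ is convex with subgradient $g(y)=R(y,1)-R(y,0)$. Hence
$$R(a,0.5)=G(a)+g(a)(0.5-a)\to G(0.5)\quad\text{as }a\uparrow0.5.$$
We can thus fix $a\in(0,0.5)$ with $R(a,0.5)>R(0.7,0.5)$.

The affine function $t\mapsto R(0.5,t)-R(a,t)$ is negative at $t=a$ and positive at $t=0.5$, so it is also positive at $t=0.9$. Let $\Delta>0$ be the smallest of
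$$R(a,0.5)-R(0.7,0.5),\qquad R(0.5,0.5)-R(a,0.5),\qquad R(0.5,0.9)-R(a,0.9).$$

Suppose that a forecaster who leads by at least $\Delta$ under a product distribution always wins with probability above $2/3$. Let forecaster 2 report $\theta^a$. Let forecaster 1 believe $p=\frac12\theta^{0.5}+\frac12\theta^{0.9}$, whose marginals are all $0.7$.

If she reports $\theta^{0.5}$, she leads by at least $\Delta$ under both components of $p$. Her winning probability under $p$ then exceeds $2/3$. If she reports $p$, she trails by at least $\Delta$ under $\theta^{0.5}$. Her winning probability under $p$ is then below $\frac12\cdot\frac13+\frac12=\frac23$. This contradicts incentive compatibility. ∎

## Appendix B. Proof of Theorem 2

Fix outcomes $x\ne x'$, and identify $t\in(0,1)$ with the distribution that puts mass $t$ on $x$ and $1-t$ on $x'$. For a profile $Y$ of rivals' reports, let $g_i(t;Y)=f_i(t,Y,x)$. Fix one profile $Y_0$ and let $h_i(t)=f_i(t,Y_0,x')$.

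Apply robust incentive compatibility to beliefs under which the rivals report $Y$ when the outcome is $x$ and $Y_0$ when it is $x'$. For $s<t$, the constraints that belief $t$ not prefer report $s$, and belief $s$ not prefer report $t$, give
$$\frac{1-t}{t}\big(h_i(s)-h_i(t)\big)\le g_i(t;Y)-g_i(s;Y)\le\frac{1-s}{s}\big(h_i(s)-h_i(t)\big).$$
Thus $h_i$ is nonincreasing. Moreover, the increments of $g_i$ for two different profiles $Y$ differ by at most $(1/s-1/t)(h_i(s)-h_i(t))$. Sum this bound over a partition of $[s,t]$ and let the mesh tend to zero. Since $h_i$ has total variation at most 1, the increment $g_i(t;Y)-g_i(s;Y)$ does not depend on $Y$.

Choose $0<t_0<\dots<t_J<1$ with $t_l>e^Lt_{l-1}$. Let $I_{i,l}$ be the increment of $g_i$ from $t_{l-1}$ to $t_l$, so that $\sum_lI_{i,l}\le1$. If $i$ reports $t_l$ and everyone else reports $t_{l-1}$, then she is the only $L$-close forecaster at $x$. Therefore
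$$1-\delta\le f_i\big((t_{l-1},\dots,t_{l-1}),x\big)+I_{i,l}.$$
Averaging over $i$ and $l$ gives $1-\delta\le1/n+1/J$. Let $J\to\infty$. ∎

## Appendix C. Proof of Lemma 2

(a) The right side minus the left side equals $\int_{b'}^b(s(t)-s(b'))\,dt$, which is nonnegative by monotonicity.

(b) For $b>0$, we have $s(b)=b^\eta/(b^\eta+r)$ with $r\ge0$. If $r>0$, this formula also holds at $b=0$. If $r=0$, then $s(0)\le1=s(b)$. So $s$ is nondecreasing, which gives $c[s]\ge0$.

For $0<t\le b$, we have $s(t)\ge(t/b)^\eta s(b)$. Hence $\int_0^bs(t)\,dt\ge b\,s(b)/(1+\eta)$, and $c[s](b)\le\eta\,b\,s(b)$. ∎

## Appendix D. Proof of Lemma 3

We use the following observation here and in Appendix E.

**Observation.** Suppose that each bid $b_l$ is multiplied by $e^{a_l}$, where $|a_l-a_j|\le t$ for all $l$. Then $\sigma_j^S$ changes by a factor in $[e^{-\eta t},e^{\eta t}]$.

Indeed, if $b_j>0$, then $\sigma_j^S=1/\sum_l(b_l/b_j)^\eta$. If $b_j=0$, the share does not change.

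**Part (a).** Let $F_j^S(u)\in(0,1]$ be the right side of (2). By the Observation, the map $\ln u\mapsto\ln F^S(u)$ on $\mathbb R^S$ is Lipschitz in the maximum norm with constant $2\eta\le1/2$. It therefore has a unique fixed point, and this fixed point satisfies $u_j\le1$.

Let $j$ have the smallest handicap. On the support of $q_j$, her share is at least $1/\sum_{l\in S}(q_l(x)/q_j(x))^\eta$. Applying Jensen's inequality twice,
$$u_j\ \ge\ \frac1{\sum_{l\in S}\mathbf E_{X\sim q_j}\big[(q_l(X)/q_j(X))^\eta\big]}\ \ge\ \frac1{|S|}\ \ge\ \frac1n.$$

**Part (b).** Let $u=u^{[n]}$, $b_l(x)=q_l(x)/u_l$, and $S=[n]\setminus\{i\}$. Write $\sigma_l^*(x)$ for the shares of these bids among $[n]$, and $\sigma_j'(x)$ for their shares among $S$. Equation (2) says that
$$\sum_xb_l(x)\sigma_l^*(x)=1\qquad\text{for every }l. \tag{3}$$

Fix $j\in S$. Wherever $b_j>0$, we have $\sigma_j^*=(1-\sigma_i^*)\sigma_j'$, and so
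$$b_j\sigma_j'=b_j\sigma_j^*+b_j\sigma_i^*\sigma_j'.$$
If $b_i\ge b_j$, the last term is at most $b_i\sigma_i^*$. If $b_i<b_j$, then $\sigma_i^*\le\sigma_j^*$, and the last term is at most $b_j\sigma_j^*$. Hence, at every outcome,
$$b_j\sigma_j^*\ \le\ b_j\sigma_j'\ \le\ 2b_j\sigma_j^*+b_i\sigma_i^*.$$
Summing over $x$ and using (3) gives $1\le F_j^S(u|_S)/u_j\le3$.

Thus one step of the contraction for $S$ moves $\ln u|_S$ by at most $\ln3$. The distance from this point to the fixed point is at most $\ln3/(1-2\eta)\le2\ln3$. ∎

## Appendix E. Proof of Theorem 3

**Definition.** By the Observation, the map $\ln v\mapsto\ln\sum_xq_i(x)s_{i,x}(q_i(x)/v)$ is $\eta$-Lipschitz. So $v_i$ exists and is unique. All fixed points used are pointwise limits of Borel iterates, so $f$ is Borel.

**Bounds.** Let $u=u^{[n]}$, $z(x)=s_{i,x}(q_i(x)/v_i)$, $d=2\ln3$, and $t=|\ln(v_i/u_i)|$. By Lemma 3(b) and the Observation,
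$$e^{-\eta(d+t)}\sigma_i^*(x)\le z(x)\le e^{\eta(d+t)}\sigma_i^*(x)\qquad\text{for all }x.$$
The expectations of $z$ and $\sigma_i^*$ under $q_i$ are $v_i$ and $u_i$, respectively. Therefore $t\le\eta(d+t)$, which gives
$$d+t\le\frac{d}{1-\eta}\le\frac83\ln3<3.$$
By Lemma 2(b),
$$0\le C_i\le\eta\sum_x\frac{q_i(x)}{v_i}z(x)=\eta.$$
Since $f_i(q,x)=e^{-3\eta-C_i}z(x)$, both bounds of the theorem follow.

**Incentives.** The functions $s_{i,x}$ do not depend on $q_i$. Let $v$, $z$, and $C$ be the quantities computed when $i$ reports her belief $p$. Let $z'$ and $C'$ be those computed from any other report. Put $b(x)=p(x)/v$, so that $\sum_xb(x)z(x)=1$, and put $a=\sum_xb(x)z'(x)$.

Summing Lemma 2(a) over all outcomes gives $a-C'\le1-C$. Using $a\le e^{a-1}$, her winning probability after the deviation is
$$e^{-3\eta}\,v\,a\,e^{-C'}\ \le\ e^{-3\eta}\,v\,e^{a-1-C'}\ \le\ e^{-3\eta}\,v\,e^{-C}.$$
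The last expression is her winning probability when she is truthful. ∎

## Appendix F. Proof of Theorem 4

Take HLL with $\eta=\delta/16$. Fix $(q,x)$, and let $l$ maximize $q_l(x)$. If $j$ is not $L$-close, then Lemma 3(a) gives
$$\sigma_j^*(x)\le\Big(\frac{q_j(x)/u_j}{q_l(x)/u_l}\Big)^\eta\le(ne^{-L})^\eta.$$
The stated value of $L$ is at least $\ln n+\eta^{-1}\ln(2n/\delta)$. So the forecasters who are not $L$-close have total share at most $\delta/2$.

By Theorem 3, HLL selects an $L$-close forecaster with probability at least $e^{-7\eta}(1-\delta/2)\ge1-15\delta/16$. Apply Lemma 1 with $\beta=\delta/16$. ∎

## Appendix G. Proof of Theorem 5

Fix $x\ne x'$ and $0<t<e^{-L}$. Let every forecaster believe and report the distribution with mass $t$ on $x$ and $1-t$ on $x'$. Some forecaster then wins with probability at most $1/n$.

If she instead reports the point mass on $x$, she is the only $L$-close forecaster at $x$. She then wins with probability at least $t(1-\delta)$. Hence $t(1-\delta)\le1/n$. Let $t\uparrow e^{-L}$. ∎

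## Appendix H. Proof of Corollary 1

In each part, we find an event of probability at least $1-\delta$ and intersect it with the event that an $L$-close forecaster wins.

**Part (a).** Given the past, the logarithmic score of $j$ on event $k$ takes two values at distance at most $B$. Its conditional mean is $-H(\theta_k)-\mathrm{KL}(\theta_k\|y_{j,k})$, where $H$ is the binary entropy. By the Azuma–Hoeffding inequality and a union bound, with probability at least $1-\delta$ every $j$ satisfies
$$\Big|\ln q_j(X)+\sum_kH(\theta_k)+mK_j\Big|\le B\sqrt{\frac{m\ln(2n/\delta)}2}.$$
Combine this with $\ln q_w(X)\ge\ln q_j(X)-L$ for all $j$.

**Part (b).** We use a standard Hellinger argument (cf. Barron and Cover 1991). Conditional forecasts after histories of reported probability zero may be defined arbitrarily. For $y,t\in[0,1]$, let $\rho=\sqrt{yt}+\sqrt{(1-y)(1-t)}$. Then $(y-t)^2\le1-\rho^2\le2(1-\rho)$, so $\rho\le e^{-(y-t)^2/2}$. Taking conditional expectations one event at a time,
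$$\mathbf E_{X\sim\theta}\Big[\sqrt{q_j(X)/\theta(X)}\,\exp\Big(\tfrac12\sum_k(y_{j,k}-\theta_k)^2\Big)\Big]\le1.$$
By Markov's inequality and a union bound, with probability at least $1-\delta$ the bracketed quantity is at most $n/\delta$ for every $j$. An $L$-close winner has $q_w(X)\ge e^{-L}\theta(X)$, and the claim follows. ∎

## Appendix I. Proof of Theorem 6

**Part (a).** Here $n\ge3$. Exclude one forecaster uniformly at random. Run the mechanism of Theorem 4, with parameter $\delta/2$, on the others. Give any unawarded probability to the excluded forecaster.

Her report is ignored when she is excluded, and she has strict incentives otherwise. A fixed top scorer is excluded with probability $1/n\le\delta/2$. When she is not excluded, the winner is $L$-close with probability at least $1-\delta/2$.

**Part (b).** Let $\kappa\ge3$ be the smallest integer with $8\kappa^22^{-\kappa}\le\delta$. Then $10\le\kappa\le n$, and minimality gives $3^\kappa=O(\delta^{-2})$. Set $\beta=\delta/6$ and $\eta=\beta/(3^\kappa n^2)$. Partition the forecasters into nonempty groups $N_1,\dots,N_\kappa$, and write $N(U)=\bigcup_{g\in U}N_g$.

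*Rank weights.* Choose an even $\ell\in\{2,\dots,\kappa-1\}$ that maximizes $D=\binom{\kappa-2}{\ell-1}$. The binomial coefficients $\binom{\kappa-2}{j}$ with $j$ odd sum to $2^{\kappa-3}$, so $D\ge2^{\kappa-2}/\kappa$. Define
$$\pi_1=\frac{D+1}{D+\ell},\qquad\pi_2=\dots=\pi_\ell=\frac1{D+\ell},\qquad\pi_{\ell+1}=\dots=\pi_\kappa=0.$$
These weights are nonincreasing and sum to 1. They satisfy $1-\pi_1\le\kappa/D\le4\kappa^22^{-\kappa}\le\delta/2$. Since $\sum_{j=0}^{\ell-1}(-1)^j\binom{\kappa-1}{j}=-D$, they also satisfy
$$\sum_{r=1}^\kappa(-1)^{r-1}\binom{\kappa-1}{r-1}\pi_r=0. \tag{4}$$

*Allocation.* Given bids $b$, draw independent standard exponential variables $E_j$. Order the forecasters by decreasing $b_j^\eta/E_j$, breaking ties by increasing $E_j$. The probability that $i$ comes first in a set $S$ is then $\sigma_i^S(b)$.

Call the first member of each group its champion, and give weight $\pi_r$ to the $r$th champion in the order. Let $\varphi_i(b)$ be the expected weight of $i$. Then $\sum_i\varphi_i=1$, $\varphi_i\ge\pi_1\sigma_i$, and $\varphi_i$ is nondecreasing in $b_i$.

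Let $i\in N_g$, and let $I_h$ indicate that $i$ precedes all members of $N_h\setminus\{i\}$. Her weight is $I_g\,\pi_{\kappa-\sum_{h\ne g}I_h}$. By Möbius inversion, this equals
$$I_g\sum_{T\subseteq[\kappa]\setminus\{g\}}\alpha_{|T|}\prod_{h\in T}I_h,\qquad\text{where}\quad\alpha_t=\sum_{s=0}^t(-1)^{t-s}\binom ts\pi_{\kappa-s}.$$
We have $|\alpha_t|\le2^t$, and $\alpha_{\kappa-1}=0$ by (4). Let $\mathcal U$ be the family of nonempty proper subsets of $[\kappa]$. Taking expectations gives
$$\varphi_i=\sum_{U\in\mathcal U:\ i\in N(U)}\alpha_{|U|-1}\,\sigma_i^{N(U)}. \tag{5}$$
Every term of (5) omits some forecaster, who can safely receive the charges from that term.

*Transfers.* For $U\in\mathcal U$ and $j\in N(U)$, let $C_j^U$ be the sum over outcomes $x$ of the charges of $j$ for the share $\sigma_j^{N(U)}$ at bids $q(x)$. By Lemma 2(b), $C_j^U\in[0,\eta]$. It depends only on the reports in $N(U)$. Fix a recipient $r(U)\notin N(U)$ for each $U\in\mathcal U$, and define
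$$\tau_i=\sum_{U:\ r(U)=i}\alpha_{|U|-1}\sum_{j\in N(U)}C_j^U\ -\sum_{U:\ i\in N(U)}\alpha_{|U|-1}\,C_i^U,$$
$$f_i(q,x)=(1-\beta)\big(\varphi_i(q(x))+\tau_i\big)+\beta/n.$$
We have $\sum_i\tau_i=0$ and $|\tau_i|\le3^\kappa n\eta=\beta/n$. So $f$ is exhaustive and $f_i\ge(1-\beta)\varphi_i$.

*Incentives.* The first sum in $\tau_i$ does not depend on $q_i$. By (5) and the linearity of $c[\cdot]$, the second sum is her total charge for the allocation $\varphi_i$. Since $\varphi_i$ is nondecreasing in her bid, Lemma 2(a), applied to each outcome, shows that truthful reporting is optimal.

*Accuracy.* An $L$-close forecaster wins with probability at least $(1-\beta)\pi_1(1-ne^{-\eta L})$. Take $L=\eta^{-1}\ln(6n/\delta)$, and apply Lemma 1 with parameter $\delta/6$. The failure probability is at most $\delta/6+\delta/2+\delta/6+\delta/6=\delta$. Since $n<2/\delta$, we have $L=O(\delta^{-5}\log(1/\delta))$.

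**Part (c).** Let $f$ be exhaustive, incentive compatible, and $(L,\delta)$-accurate. Fix $x\ne x'$ and $\lambda>0$. Identify $t\in[0,1]$ with the distribution whose masses on $x$ and $x'$ are proportional to $t$ and $\lambda(1-t)$. For a profile $\mathbf t\in[0,1]^n$, put
$$g_i(\mathbf t)=f_i(\mathbf t,x),\qquad h_i(\mathbf t)=f_i(\mathbf t,x'),\qquad d_i=g_i-\lambda h_i.$$

Fix $\mathbf t_{-i}$. By incentive compatibility, $t_ig_i+\lambda(1-t_i)h_i$ is a maximum of affine functions of $t_i$ with bounded slopes. It is therefore convex and Lipschitz, with subgradient $d_i$. Integrating,
$$\int_0^1d_i\,dt_i=g_i(1,\mathbf t_{-i})-\lambda h_i(0,\mathbf t_{-i}).$$
Let $\nu$ be Lebesgue measure on $[0,1]$ minus the point mass at 0. The identity becomes
$$\int d_i\,d\nu(t_i)=g_i(1,\mathbf t_{-i})-g_i(0,\mathbf t_{-i}).$$

By exhaustiveness, $\sum_id_i=1-\lambda$ is constant. Since $\nu$ has total mass zero, integrating this sum against $\nu^{\otimes n}$ gives
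$$0=\sum_i\sum_{T\subseteq[n]\setminus\{i\}}(-1)^{|T|}\,\mathbf E_T\big[g_i(1,\mathbf t_{-i})-g_i(0,\mathbf t_{-i})\big]. \tag{6}$$
Here, under $\mathbf E_T$, the coordinates in $T$ are independent and uniform, and the remaining coordinates of $\mathbf t_{-i}$ are zero. Define
$$A_{i,T}=1-\mathbf E_T\,g_i(1,\mathbf t_{-i}),\qquad B_T=\sum_{i\notin T}\mathbf E_T\,g_i(0,\mathbf t_{-i}).$$

As $\lambda\to\infty$, the probability that a uniform coordinate puts mass at least $e^{-L}$ on $x$ tends to zero. Accuracy therefore gives $0\le A_{i,T}\le\delta+o(1)$. If $T\ne\emptyset$, then almost surely no forecaster outside $T$ is $L$-close at $x$, so $0\le B_T\le\delta$. Exhaustiveness gives $B_\emptyset=1$.

Because $\sum_{T\subseteq[n]\setminus\{i\}}(-1)^{|T|}=0$, equation (6) rearranges to
$$1=-\sum_i\sum_{T\not\ni i}(-1)^{|T|}A_{i,T}-\sum_{T\ne\emptyset}(-1)^{|T|}B_T\ \le\ \big(n2^{n-2}+2^{n-1}\big)\delta+o(1),$$
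where the inequality keeps only the terms with $|T|$ odd. Letting $\lambda\to\infty$ gives $\delta\ge4\cdot2^{-n}/(n+2)$. ∎

## Appendix J. Proof of Proposition 1

Let $\gamma=\sqrt\varepsilon/2$. Flip each realized event independently with probability $(1-\gamma)/2$. Replace every report by the distribution of the flipped outcome that it implies, and run the mechanism of Theorem 4.

The map on distributions is a tensor power of an invertible $2\times2$ matrix, so it is injective. It also sends each forecaster's belief to her belief about the flipped outcome. Strict incentive compatibility is therefore preserved.

On product distributions, each probability $y$ becomes $\frac12+\gamma(y-\frac12)$. Hence Corollary 1(a) applies to the flipped events with $B=\ln\frac{1+\gamma}{1-\gamma}\le3\gamma$. Moreover,
$$\mathrm{KL}(a\,\|\,b)=\int_a^b\frac{t-a}{t(1-t)}\,dt,$$
and $t(1-t)\in[(1-\gamma^2)/4,\,1/4]$ on the relevant range. So the errors $K_j$ for the flipped events satisfy
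$$2\gamma^2Q_j\le K_j\le\frac{2\gamma^2Q_j}{1-\gamma^2}.$$

For the stated number of events, Corollary 1(a) gives $K_w\le\min_jK_j+\gamma^2\varepsilon$ with probability at least $1-2\delta$. Since $Q_j\le1$ and $\gamma^2/(1-\gamma^2)\le\varepsilon/3$, it follows that $Q_w\le\min_jQ_j+\varepsilon/3+\varepsilon/2$. ∎
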